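\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\varkappa}

\title{\bf Fading, Revival and Chaos in the Dynamics of a Driven Neurooscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a neuron driven by a periodically spiking one, both being modelled by generalized Hutchinson equations with a large parameter $\lambda$. Preobrazhenskaia and Zelenova constructed a solution that fades when an explicit constant $d_*$ is negative, and left the other signs of $d_*$ open. Under a natural sign condition on the feedback, we prove that all solutions fade if and only if a number $\ka(\lambda)$, exponentially close to $d_*$, is nonpositive. For $d_*>0$ the fading is temporary, and the neuron revives after a time proportional to $\lambda$, which we compute. For nonresonant delays, the subsequent dynamics is equivalent to an exponentially small perturbation of an explicit scalar recurrence. This gives a sharp stability criterion for the periodic regime and conditions for its global attraction. It also gives, for every nonresonant delay, a proof that the model can be chaotic.
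\end{abstract}

\textbf{Keywords:} delay differential equation, generalized Hutchinson equation, large parameter, fading neurooscillator, global attraction, horseshoe.

\section{Introduction}

Delay equations with a large parameter are a common phenomenological description of spiking neurons \cite{Kasch,umn}. In the limit they become relay equations, which can be solved by steps. The relay limit, however, controls only bounded time intervals. In the model considered here, the long-time behaviour is decided by terms that this limit discards.

The driving neuron obeys the generalized Hutchinson equation
\begin{equation}\label{equ}
\dot u=\lambda f_\alpha(u(t-1))u,\qquad \lambda\gg1,
\end{equation}
whose stable relaxation cycle was found in \cite{hutch}. The normalized membrane potential $v>0$ of the driven neuron satisfies
\begin{equation}\label{eqv}
\dot v=\lambda\big(f_\beta(v(t-h))+g(u(t))\big)v .
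\end{equation}
Typical nonlinearities are
\begin{equation}\label{ex}
f_\alpha(u)=\frac{\alpha(1-u)}{\alpha+u},\qquad f_\beta(u)=\frac{\beta(1-u)}{\beta+u},\qquad g(u)=\frac{\xi(u-\eta)}{u+\xi}.
\end{equation}

In the work \cite{Z}, Zelenova showed that the relay version of \eqref{eqv} has a fading mode: the neuron emits a prescribed number of high spikes and, after a transient, falls silent. Preobrazhenskaia and Zelenova \cite{PZ} carried this mode over to the smooth equation. They constructed a solution close to the relay one on bounded intervals, and proved that it tends to zero if a certain constant $d_*$ is negative. They left open the behaviour for $d_*>0$ and the conditions under which the drift produced by $d_*$ vanishes exactly.

The aim of this work is to treat both signs of $d_*$, the critical case, and all positive initial functions. For the functions \eqref{ex} the outcome is as follows. Every solution fades if $\xi\geqslant\alpha$, and none does if $\xi<\alpha$. If $h$ is not a multiple of the limiting period of the driver, then a periodic train of pulses attracts all solutions when $\xi$ is slightly below $\alpha$. When $\xi$ is small and $\beta$ exceeds an explicit bound, the equation is chaotic.

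We use several earlier ideas. The splitting of the solution into a driven part and a feedback part comes from \cite{PZ}. Reduction of delay equations with a large parameter to finite-dimensional maps was developed, for other models, by S.~A.~Kashchenko and A.~A.~Kashchenko; see \cite{SK,AK}. Chaos in delay models of population dynamics was proved by a topological method in \cite{RH}. The simplest case of our limiting piecewise linear recurrence is the Varley--Gradwell--Hassell map in logarithmic coordinates, whose chaotic behaviour is known \cite{VGH}. We continue its orbits by the contraction argument usual in shadowing theory \cite{Palmer}.

\section{Formulation of the problem}

As in \cite{PZ}, the functions $f_\alpha,f_\beta,g$ are smooth on $[0,\infty)$ and satisfy
\[
f_\alpha(0)=f_\beta(0)=1,\quad g(0)=-\eta,\quad f_\alpha(\infty)=-\alpha,\quad f_\beta(\infty)=-\beta,\quad g(\infty)=\xi .
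\]
For each of them, $f'(u)$ and $uf''(u)$ are $O(u^{-2})$ as $u\to\infty$. The numbers $\alpha,\beta,\xi,h$ are positive, and $\eta=1+(1+\xi)/\alpha$. Put
\[
a=1+\xi,\qquad b=\frac{(1+\alpha)(1+\beta)}{1+\xi},\qquad t^*=\frac{1+\alpha}{\alpha},\qquad T^*=\frac{(1+\alpha)^2}{\alpha}.
\]
Let $x^*$ be the $T^*$-periodic function equal to $t$ on $[0,1]$, to $-\alpha(t-t^*)$ on $[1,t^*+1]$, and to $t-T^*$ on $[t^*+1,T^*]$. By \cite{hutch}, for large $\lambda$ equation \eqref{equ} has a stable cycle $u=e^{\lambda x_\lambda(t)}$ of period $T=T_\lambda$. Moreover, $T\to T^*$ and $x_\lambda\to x^*$ uniformly on bounded intervals. From now on $u$ denotes this cycle.

The function $x_\lambda$ has a single zero $t_0$ near $t^*$ (see Lemma~\ref{lP}). Put $t_k=t_0+kT$ and
\[
P(t)=\lambda\int_{t_0}^t\big(1+g(u(s))\big)ds,\qquad \ka=P(t_1).
\]
Then $P(t+T)=P(t)+\ka$. The function $e^{P}$ solves the linearization of \eqref{eqv} at $v=0$. We also use the $T$-periodic function
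\[
\Lambda(t)=\min\{a(t-t_k)/\alpha,\ a(t_{k+1}-t)\},\qquad t\in[t_k,t_{k+1}].
\]

The substitution $Y=\ln v$ turns \eqref{eqv} into
\begin{equation}\label{eqY}
\dot Y=\dot P-\lambda\chi(Y(t-h)),\qquad \chi(z)=1-f_\beta(e^z).
\end{equation}
By a \emph{solution} we mean one with a positive continuous initial function $v$ on $[-h,0]$. A solution is \emph{complete} if it is defined on $\R$ and $Y$ is bounded. We call $z_k=Y(t_k)$ its \emph{peak values}. Statements about all solutions use the sign condition
\begin{equation}\label{S}
f_\beta(u)<1\quad\text{for }u>0,
\end{equation}
which holds for every strictly decreasing $f_\beta$, in particular for \eqref{ex}.

All data are fixed before $\lambda$ is taken large. The letters $C,c,\mu$ denote positive constants independent of $\lambda$ and of the solution.

\section{Main result}

As $\lambda\to\infty$, the equation for $y=Y/\lambda$ becomes
\begin{equation}\label{relay}
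\dot y=F(y(t-h))+G(x^*(t)).
\end{equation}
Here $F=1$ and $G=-\eta$ for negative arguments, while $F=-\beta$ and $G=\xi$ for positive ones. Put
\[
\Psi(u)=1+g(u)+\frac a\alpha f_\alpha(u),\qquad d_*=\frac{1+\alpha}{\alpha}\int_0^\infty\frac{\Psi(u)}u\,du .
\]
This is the constant $d_*$ of \cite{PZ}. The earlier result reads as follows.

\begin{theorem}[\cite{Z,PZ}]\label{old}
Let $n\in\mathbb N$, $0<d<at^*$, $nb>1$ and $(n-1)T^*<h-d/a<nT^*$. The solution $y^*$ of \eqref{relay} with a negative initial function and $y^*(0)=-d$ has finitely many zeros and is eventually negative. For large $\lambda$, equation \eqref{eqv} has a solution with $\lambda^{-1}\ln v\to y^*$ uniformly on bounded intervals. If $d_*<0$, this solution tends to zero as $t\to\infty$.
\end{theorem}

Our first theorem concerns all solutions, with no restriction on $h$ or $\beta$.

\begin{theorem}\label{A}
We have $\ka=d_*+O(e^{-\mu\lambda})$. If $\ka>0$, no solution tends to zero. Under condition \eqref{S} and for large $\lambda$, every solution behaves as follows when $t\to\infty$.
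\begin{enumerate}
\item If $\ka<0$, then $v(t)e^{-P(t)}$ has a positive limit, so $v$ decays exponentially.
\item If $\ka=0$, then $v\to0$. If also $f_\beta'(0)<0$, then
\[
v(t)\sim\frac{e^{P(t)}}{\lambda|f_\beta'(0)|\,\langle e^P\rangle\,t},
\]
where $\langle\cdot\rangle$ denotes the mean over a period.
\item If $\ka>0$, then eventually $\ka/C\leqslant v(t)e^{\lambda\Lambda(t)}\leqslant C$.
\end{enumerate}
\end{theorem}

The second theorem follows the fading mode for each sign of $d_*$. It does not need \eqref{S}, and it applies to the relay solutions of Theorem~\ref{old}.

\begin{theorem}\label{B}
Let $y^*$ solve \eqref{relay} with initial function $\varphi\in C[-h,0]$. Suppose that $y^*$ has finitely many zeros on $[-h,\infty)$ and is eventually negative, and put $D=-\limsup_{t\to\infty}y^*(t)$. Let $v$ have initial function $e^{\lambda\varphi}$. Then $D>0$, and $\lambda^{-1}\ln v\to y^*$ uniformly on bounded intervals. Moreover, there is a time $t^0$, independent of $\lambda$, such that for large $\lambda$:
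\begin{enumerate}
\item if $d_*<0$, then $v$ decays exponentially;
\item if $d_*=0$, then $v\leqslant e^{-\lambda D/2}$ on $[t^0,e^{\mu\lambda}]$;
\item if $d_*>0$, then $v$ reaches any sufficiently small fixed level $\delta>0$ again, and the first such time after $t^0$ is
\[
\Big(\frac{DT^*}{d_*}+o(1)\Big)\lambda .
\]
\end{enumerate}
\end{theorem}

To describe the revived neuron, we assume that the delay is nonresonant:
\begin{equation}\label{N}
NT^*<h<(N+1)T^*\quad\text{for an integer }N\geqslant0 .
\end{equation}
We introduce the special functions
\[
V(\tau)=\int_0^\tau\big(1+g(e^{-\alpha s})\big)ds,\qquad H(z)=\int_{-\infty}^{\infty}\chi(z+V(\tau))\,d\tau,
\]
and the limiting recurrence
\begin{equation}\label{rec}
z_{k+1}=z_k+d_*-H(z_{k-N}).
\end{equation}
The function $H$ does not involve the shape of $f_\alpha$. By Frullani's formula, replacing $f_\alpha(u)$ by $f_\alpha(u/s)$ adds $a(1+\alpha)^2\alpha^{-2}\ln s$ to $d_*$. Thus $d_*$ takes every real value with $H$, $b$ and $N$ unchanged. The phrases ``small $d_*$'' and ``large $d_*$'' below refer to fixed $\alpha,f_\beta,g,h$.

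\begin{theorem}\label{C}
Assume \eqref{N} and fix $R>0$. For large $\lambda$ there is a map $E$ from the ball $\|z\|\leqslant R$ of $\ell^\infty(\Z)$ to $\ell^\infty(\Z)$ with the following properties. It commutes with the shift, its supremum norm and Lipschitz constant are $O(e^{-\mu\lambda})$, and:
\begin{enumerate}
\item Every solution in this ball of
\begin{equation}\label{recE}
z_{k+1}=z_k+d_*-H(z_{k-N})+E(z)_k
\end{equation}
is the sequence of peak values of a complete solution. This solution satisfies $v\leqslant Ce^{-\lambda\Lambda}$ and, for a fixed $\sigma>0$,
\[
\ln v(t_k+s)=z_k+V(\lambda s)+O(e^{-\mu\lambda}),\qquad |s|\leqslant\sigma .
\]
\item If \eqref{S} holds, $d_*>0$ and $R$ is large enough, this correspondence is a bijection onto the set of complete solutions. For any solution $v$, every sequence of translates $v(\cdot+k_jT)$ with $k_j\to\infty$ has a subsequence converging locally uniformly to a complete solution.
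\item Each $m$-periodic orbit of \eqref{rec} inside the ball, with no multiplier equal to $1$, gives an $mT$-periodic solution whose peak values are $O(e^{-\mu\lambda})$-close to it. This solution is exponentially stable if all multipliers of the orbit lie inside the unit circle. It is unstable if one of them lies outside.
\end{enumerate}
\end{theorem}

The next two theorems give the regular and the chaotic regime. Put $M_0=2$ and $M_N=1/N$ for $N\geqslant1$.

\begin{theorem}\label{D}
Assume \eqref{N}, $d_*>0$, and $f_\beta'<0$ on $(0,\infty)$. The equation $H(z)=d_*$ has a unique root $z^*$. For large $\lambda$, equation \eqref{eqv} has exactly one positive $T$-periodic solution $v_*$, and $\ln v_*(t_k)=z^*+O(e^{-\mu\lambda})$.
\begin{enumerate}
\item This solution is exponentially stable if $H'(z^*)<2\sin\frac{\pi}{4N+2}$, and unstable if the reverse strict inequality holds.
\item Suppose that
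\[
M:=\sup\Big\{\frac{H(z)-d_*}{z-z^*}:\ z\leqslant z^*+(N+1)d_*,\ z\ne z^*\Big\}<M_N .
\]
Then $v_*$ is stable, and $v(t)/v_*(t)\to1$ for every solution $v$. The inequality $M<M_N$ holds for all small $d_*$. If $b<M_N$, it also holds for all large $d_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{E}
Assume \eqref{N} and $b>N+2$. There is an integer $m$ such that the following holds for every sufficiently large $d_*$ and all $\lambda$ above a bound depending on the data. There are disjoint compact intervals $U_0,U_1$ and complete solutions $v_\omega$, $\omega\in\{0,1\}^{\Z}$, depending continuously on $\omega$ in the topology of locally uniform convergence, with
\[
v_\omega(t_{jm})\in U_{\omega_j}\quad(j\in\Z),\qquad v_\omega(t+mT)=v_{\operatorname{shift}\omega}(t).
\]
In particular, \eqref{eqv} has infinitely many periodic solutions, and its period map has topological entropy at least $m^{-1}\ln2$ on a compact invariant set.
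\end{theorem}

For $h<T^*$ the bound on $b$ is sharp. With $f'_\beta<0$ and large $d_*$, the regime $v_*$ attracts everything if $b<2$, and chaos is present if $b>2$.

\begin{corollary}\label{F}
For the functions \eqref{ex} and large $\lambda$, all solutions tend to zero if $\xi\geqslant\alpha$, and none does if $\xi<\alpha$. If $\xi=\alpha$, then $\ka=0$ exactly, and all solutions decay like $1/t$. Assume also \eqref{N}. Then $v_*$ attracts all solutions when $\xi<\alpha$ is close to $\alpha$. If $(1+\alpha)(1+\beta)>N+2$, the conclusion of Theorem~\ref{E} holds for every sufficiently small $\xi>0$.
\end{corollary}

The proofs rest on the following picture. Near each $t_k$ the solution emits a pulse of width $O(1/\lambda)$. One delay later, this pulse lowers $Y$ by $H(z_k)$. Apart from these drops, the peak value changes by $\ka$ per period.

\section{Proofs of the theorems}

\subsection{Decomposition into a sum}

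Write $Y=P+Q$, so that
\begin{equation}\label{eqQ}
\dot Q=-\lambda\chi(Y(t-h)),\qquad z_{k+1}=z_k+\ka-\lambda\int_{t_k-h}^{t_{k+1}-h}\chi(Y(s))\,ds .
\end{equation}
The conditions on $f_\beta$ give
\begin{equation}\label{chi}
|\chi(z)|+|\chi''(z)|\leqslant Ce^z,\qquad|\chi'(z)|\leqslant Ce^{-|z|},\qquad\chi(+\infty)=1+\beta .
\end{equation}
For every interval $J$ of length $T$ we have
\begin{equation}\label{La}
\lambda\int_Je^{-\lambda\Lambda}\leqslant\frac{1+\alpha}a,\qquad
\operatorname{meas}\{t\in J:\lambda\Lambda(t)\leqslant r\}=\frac{(1+\alpha)r}{a\lambda}\quad(0\leqslant r\leqslant\lambda\max\Lambda).
\end{equation}

\begin{lemma}\label{lP}
There are $\sigma_0,\mu_0>0$ such that
\begin{gather}
\ka=d_*+O(e^{-\mu_0\lambda}),\label{Pa}\\
P(t_k+s)-P(t_k)=V(\lambda s)+O(e^{-\mu_0\lambda}),\qquad|s|\leqslant\sigma_0,\label{Pb}\\
|P(t)-P(t_k)+\lambda\Lambda(t)|\leqslant C(1+|t-t_k|),\qquad t\in\R.\label{Pc}
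\end{gather}
\end{lemma}

\begin{proof}
We have $\dot x_\lambda=f_\alpha(e^{\lambda x_\lambda(t-1)})$ and $x^*(-1)<0<x^*(t^*-1)$. Hence, for a small $\sigma_0$, the derivative $\dot x_\lambda$ equals $1+O(e^{-c\lambda})$ on $|t|\leqslant2\sigma_0$ and $-\alpha+O(e^{-c\lambda})$ on $|t-t^*|\leqslant2\sigma_0$. Since $x_\lambda\to x^*$, there are exactly two zeros per period, $t'\to0$ and $t_0\to t^*$. The value $|x_\lambda(t)|$ is at least a constant multiple of the distance from $t$ to the zeros. For $|s|\leqslant\sigma_0$,
\[
\lambda x_\lambda(t'+s)=\lambda s+O(\lambda e^{-c\lambda}),\qquad\lambda x_\lambda(t_0+s)=-\alpha\lambda s+O(\lambda e^{-c\lambda}).
\]
The function $z\mapsto g(e^z)$ is Lipschitz, so \eqref{Pb} follows.

Next, $\int_0^Tf_\alpha(u)\,dt=x_\lambda(T+1)-x_\lambda(1)=0$. This gives the exact identity
\begin{equation}\label{exact}
\ka=\lambda\int_0^T\Psi(u(t))\,dt .
\end{equation}
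By the choice of $\eta$, the Lipschitz function $\Psi(e^z)$ is $O(e^{-|z|})$. Up to exponentially small terms, only the neighbourhoods of the two zeros contribute to \eqref{exact}. They give $\int_\R\Psi(e^\tau)d\tau+\int_\R\Psi(e^{-\alpha\tau})d\tau=d_*$, which proves \eqref{Pa}.

Finally, $1+g(u)$ differs by $O(e^{-\lambda|x_\lambda|})$ from $a$ where $x_\lambda>0$, and from $-a/\alpha$ where $x_\lambda<0$. Therefore
\[
P(t)=\begin{cases}-\lambda a(t-t_0)/\alpha+O(1),&t\in[t_0,t'+T],\\ \ka-\lambda a(t_1-t)+O(1),&t\in[t'+T,t_1].\end{cases}
\]
Both formulas hold at $t'+T$, and $\ka=O(1)$. Thus $P=-\lambda\Lambda+O(1)$ on $[t_0,t_1]$, which implies \eqref{Pc}.
\end{proof}

\begin{lemma}\label{lH}
The function $H$ is continuously differentiable, $|H|+|H'|\leqslant Ce^z$, and $H'(z)\to b$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
The function $V(\tau)-a\tau$ has a finite limit $c_-$ at $-\infty$, and $V(\tau)+a\tau/\alpha$ has a finite limit at $+\infty$. Hence $e^V$ is integrable, and the first two assertions follow from \eqref{chi}. In $H'(z)=\int\chi'(z+V(\tau))d\tau$, substitute $s=z+a\tau$ for $\tau<0$. The integrand is dominated by $Ce^{-|s|}$ and tends to $\chi'(s+c_-)$ as $z\to+\infty$. This part of the integral therefore tends to $(1+\beta)/a$. In the same way, the part $\tau>0$ tends to $\alpha(1+\beta)/a$.
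\end{proof}

\subsection{The threshold of fading: proof of Theorem \ref{A}}

The asymptotic formula for $\ka$ is \eqref{Pa}. If $v\to0$, then $z_k\to-\infty$, while \eqref{eqQ} gives $z_{k+1}-z_k\to\ka$. This is impossible for $\ka>0$. Now assume \eqref{S}, so that $\chi>0$ and $Q$ decreases.

1. Let $\ka<0$. Then $v\leqslant e^{Q(0)+P}$ decays exponentially. By \eqref{chi}, $\dot Q$ is integrable, and $Q$ has a finite limit.

2. Let $\ka=0$, so that $P$ is periodic. If $Q$ were bounded below, $\chi(Y)$ would be bounded away from zero, and \eqref{eqQ} would force $Q\to-\infty$. Hence $Q\to-\infty$ and $v\to0$. It follows that $\dot Q\to0$ and $Q(t-h)-Q(t)\to0$. When $f_\beta'(0)<0$, we obtain
\[
\frac d{dt}e^{-Q}=\lambda|f_\beta'(0)|\,e^{P(t-h)}(1+o(1)).
\]
Integration gives the stated formula.

3. Let $\ka>0$. Fix an integer $n_0>h/T^*$, and denote by $L_k=z_k+\ka-z_{k+1}$ the integral term in \eqref{eqQ}. For $k\geqslant n_0$, the monotonicity of $Q$ and \eqref{Pc} give
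\begin{equation}\label{two}
z_{k+1}-C_1\leqslant Y(s)+\lambda\Lambda(s)\leqslant z_{k-n_0}+C_1,\qquad s\in[t_k-h,t_{k+1}-h].
\end{equation}
Choose a large constant $R_0$, and suppose that $z_{k+1}\geqslant R_0$. On the part of this interval where $\lambda\Lambda\leqslant R_0/2$, we have $Y\geqslant R_0/2-C_1$ and so $\chi(Y)\geqslant1$. By \eqref{La}, $L_k\geqslant(1+\alpha)R_0/(2a)\geqslant\ka+1$. Consequently,
\begin{equation}\label{up}
z_{k+1}\leqslant\max\{R_0,\ z_k-1\},
\end{equation}
and eventually $z_k\leqslant R_0$.

The upper bound in \eqref{two} gives $L_k\leqslant C_2e^{z_{k-n_0}}$. Thus eventually $L_k\leqslant C_3$ and $z_{k+1}\geqslant z_k-C_3$. This yields $z_{k-n_0}\leqslant z_{k+1}+(n_0+1)C_3$, whence $L_k\leqslant C_4e^{z_{k+1}}$. Therefore, for large $k$,
\begin{equation}\label{low}
z_{k+1}\geqslant\min\Big\{\ln\frac{\ka}{2C_4},\ z_k+\frac\ka2\Big\}.
\end{equation}
So eventually $\ln(\ka/(2C_4))\leqslant z_k\leqslant R_0$, and \eqref{two} completes the proof. \qed

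\medskip
For a complete solution, \eqref{up} and \eqref{low} apply for every $k\in\Z$. Since the sequence $z$ is bounded, the two resulting bounds on $z_k$ hold for all $k$.

\subsection{The revival time: proof of Theorem \ref{B}}

Suppose that $Y/\lambda\to y^*$ uniformly on $[-h,jh]$. Then $f_\beta(v(t-h))+g(u(t))$ converges boundedly and almost everywhere to the right-hand side of \eqref{relay} on $[jh,(j+1)h]$. Dominated convergence and induction on $j$ give uniform convergence on bounded intervals.

For large $t$ we have $\dot y^*=1+G(x^*)$. So $y^*$ is eventually $T^*$-periodic, with maxima $-D<0$ at the points $t^*+kT^*$. Fix a sufficiently large $k_0$ and put $t^0=t^*+k_0T^*+1$. For large $\lambda$,
\[
z_{k_0}=-(D+o(1))\lambda,\qquad Y\leqslant-\lambda D/2\ \text{ on }[t_{k_0}-h,t_{k_0}].
\]
Put $\bar z_k=z_{k_0}+(k-k_0)\ka$ and $\Theta(t)=\int_{t_{k_0}}^t|\dot Q|$. As long as $\Theta\leqslant1$, estimate \eqref{Pc} gives
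\begin{equation}\label{free}
|z_j-\bar z_j|\leqslant1,\qquad Y\leqslant\bar z_j-\lambda\Lambda+C\ \text{ on }[t_j,t_{j+1}].
\end{equation}
By \eqref{eqQ}, \eqref{chi} and \eqref{La}, if $t\leqslant t_k$ and $\Theta(t)\leqslant1$, then
\begin{equation}\label{Th}
\Theta(t)\leqslant C\lambda e^{-\lambda D/2}+C\sum_{j=k_0}^ke^{\bar z_j}.
\end{equation}
By continuity, $\Theta(t_k)\leqslant1$ whenever the right-hand side of \eqref{Th} is less than $1$.

If $d_*<0$, this is so for all $k$. Then $Q$ is bounded, and $v$ decays exponentially.

If $d_*=0$, take $\mu<\min\{\mu_0,D/2\}$. By \eqref{Pa}, $\bar z_k=z_{k_0}+o(1)$ for $k_0\leqslant k\leqslant k_0+e^{\mu\lambda}$. The sum in \eqref{Th} is then $o(1)$, and \eqref{free} gives item 2.

If $d_*>0$, the sum is at most $Ce^{\bar z_k}$. So \eqref{free} holds up to time $t_k$ whenever $\bar z_k\leqslant-A$, where $A$ is a constant. Let $\ln\delta<-A-d_*-2$. At the first $k$ with $\bar z_k\geqslant\ln\delta+1$ we still have $\bar z_k\leqslant-A$, and hence $v(t_k)\geqslant\delta$. On the other hand, $v<\delta$ as long as $\bar z_k<\ln\delta-C$. The level $\delta$ is therefore first reached at time $-Tz_{k_0}/\ka+O(1)$, which proves item 3. \qed

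\subsection{Reduction to the recurrence: proof of Theorem \ref{C}}

Fix $0<\sigma\leqslant\sigma_0$ so that $NT+3\sigma<h<(N+1)T-3\sigma$ for large $\lambda$. Put
\[
S_k=[t_k-\sigma,t_k+\sigma],\qquad S=\bigcup_kS_k,\qquad I_k=[t_k-\sigma,t_{k+1}-\sigma).
\]
If $t\in S$, then $t-h\notin S$. The interval $[t_k-h,t_{k+1}-h]$ contains $S_{k-N}$ and meets no other $S_j$.

Define $\Pi(t)=P(t)-P(t_k)$ on $I_k$. By \eqref{Pc}, $\Pi=-\lambda\Lambda+O(1)$. Let $\e=e^{-\mu\lambda}$ with $\mu$ small. Then the errors in \eqref{Pa} and \eqref{Pb} are $O(\e^2)$, and for every interval $J$ of length $T$,
\begin{equation}\label{mass}
\lambda\int_Je^\Pi\leqslant C,\qquad\lambda\int_{J\setminus S}e^\Pi\leqslant C\e^2,\qquad\int_{|\tau|>\lambda\sigma}e^{V}\leqslant C\e^2 .
\end{equation}

1. \emph{Construction between the peaks.} On bounded functions that are continuous on each $I_k$, introduce the norm and the operator
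\[
\|W\|_*=\max\Big\{\sup_S|W|,\ \e\sup_\R|W|\Big\},\qquad
(KW)(t)=\lambda\int_{t_k-h}^{t-h}\chi(\Pi+W)\,ds\quad(t\in I_k).
\]
For a sequence $z$, let $\hat z$ be the function equal to $z_k$ on $I_k$. The function $Y=\Pi+\hat z+r$ is a solution of \eqref{eqY} with peak values $z$ if and only if
\begin{equation}\label{fix}
r=-K(\hat z+r)
\end{equation}
and the second relation in \eqref{eqQ} holds for all $k$. Indeed, \eqref{fix} is the integrated equation on each $I_k$, and the second relation then expresses continuity at $t_{k+1}-\sigma$.

Let $\|z\|\leqslant R$, and consider the ball $\|r\|_*\leqslant R_1\e$. In it, $|r|\leqslant R_1$ on $\R$ and $|r|\leqslant1$ on $S$. For $t\in S$ the integral defining $K$ avoids $S$. So \eqref{chi} and \eqref{mass} give, for $W=\hat z+r$,
\begin{equation}\label{Kb}
|KW|\leqslant Ce^R+C'\e^2\ \text{ on }\R,\qquad|KW|\leqslant C'\e^2\ \text{ on }S,
\end{equation}
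where only $C'$ depends on $R_1$. For two such functions, $|KW-K\tilde W|$ is at most $C'\e^2\sup_\R|W-\tilde W|$ on $S$. On $\R$ it is at most $C'(\sup_S|W-\tilde W|+\e^2\sup_\R|W-\tilde W|)$. Hence
\begin{equation}\label{Kl}
\|KW-K\tilde W\|_*\leqslant C'\e\|W-\tilde W\|_* .
\end{equation}
Choose $R_1\geqslant Ce^R+1$. For large $\lambda$, the right-hand side of \eqref{fix} is a contraction of the ball. Its fixed point $r_z$ satisfies
\begin{equation}\label{rz}
\|r_z\|_*\leqslant C\e,\qquad\|r_z-r_{\tilde z}\|_*\leqslant C\e\|z-\tilde z\|.
\end{equation}

2. \emph{Matching.} The remaining condition is \eqref{recE}, with
\[
E(z)_k=\ka-d_*+H(z_{k-N})-\lambda\int_{t_k-h}^{t_{k+1}-h}\chi(\Pi+\hat z+r_z)\,ds .
\]
By the uniqueness of $r_z$, the map $E$ commutes with the shift. By \eqref{mass} and \eqref{rz}, the part of the integral outside $S_{k-N}$ is $O(\e)$, and so is its Lipschitz constant in $z$. The same is true of the part $|\tau|>\lambda\sigma$ of the integral defining $H$.

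On $S_{k-N}$ put $s=t_{k-N}+\tau/\lambda$. The argument of $\chi$ becomes $z_{k-N}+V(\tau)+q$. By \eqref{Pb} and \eqref{rz}, both $q$ and its Lipschitz constant in $z$ are $O(\e)$. The difference between the two integrands is
\[
q\int_0^1\chi'(z_{k-N}+V(\tau)+\theta q)\,d\theta .
\]
By \eqref{chi}, its size and Lipschitz constant are $O(\e e^{V(\tau)})$. Integrating in $\tau$ proves the bounds on $E$. Item 1 now follows from \eqref{Pb} and \eqref{rz}.

3. \emph{All complete solutions are obtained.} Under the assumptions of item 2, \eqref{up} and \eqref{low} give $\|z\|\leqslant R$ for every complete solution, with $R$ independent of $\lambda$. Since $Q$ decreases, $W=Y-\Pi$ satisfies $W\leqslant z_{k-1}+\ka\leqslant R+C$ on $I_k$. The estimates \eqref{Kb} use only an upper bound on $W$. Thus $r=-KW$ lies in the ball of step 1, provided $R_1$ was chosen large enough. Hence $r=r_z$.

By Theorem~\ref{A}, any solution has $Y$ and $\dot Y$ bounded for $t\geqslant0$. The Arzel\`a--Ascoli theorem gives the assertion about translates.

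4. \emph{Periodic orbits and their stability.} Let $z^0$ be an orbit as in item 3. The linearization of \eqref{rec} at $z^0$ is invertible on the space of $m$-periodic sequences, and $E$ preserves this space. The contraction principle gives a periodic solution of \eqref{recE} within $O(\e)$ of $z^0$. This yields an $mT$-periodic solution $Y$.

Its variational equation is $\dot w(t)=-B(t-h)w(t-h)$, where $B=\lambda\chi'(Y)$ and $|B|\leqslant C\lambda e^\Pi$. A number $\rho$ with $|\rho|\geqslant1$ is a multiplier exactly when there is a nonzero solution with $w(t+mT)=\rho w(t)$. Put $\delta_k=w(t_k)$. On $I_0\cup\dots\cup I_{m-1}$, such a solution satisfies
\[
w=\hat\delta-K_\rho w,\qquad(K_\rho w)(t)=\int_{t_k-h}^{t-h}Bw\,ds\quad(t\in I_k).
\]
Here earlier values of $w$ are defined by $w(t-mT)=w(t)/\rho$. The operator $K_\rho$ is a polynomial in $1/\rho$. As in \eqref{Kl}, its norm is $O(\e)$, uniformly for $|\rho|\geqslant1$. So $w=(1+K_\rho)^{-1}\hat\delta$. As in step 2, the matching conditions become
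\[
\delta_{k+1}-\delta_k+H'(z^0_{k-N})\delta_{k-N}=O(\e)\max_{0\leqslant j<m}|\delta_j|,\qquad0\leqslant k<m,
\]
with $\delta_{k+m}=\rho\delta_k$. The right-hand sides are linear in $\delta$ and analytic in $\rho$.

The determinant of this system is $\mathcal D(\rho)+O(\e|\rho|)$, where $\mathcal D$ is the determinant of its left-hand side. The zeros of $\mathcal D$ are the nonzero multipliers of $z^0$, and $\mathcal D(\rho)=\pm\rho+O(1)$ at infinity. If all these zeros lie inside the unit circle, then $|\mathcal D(\rho)|\geqslant c|\rho|$ for $|\rho|\geqslant1$, and $Y$ has no multiplier there. If one lies outside, Rouch\'e's theorem gives a multiplier of $Y$ outside the circle. The principle of linearized stability and instability \cite{HVL} finishes the proof. \qed

\subsection{The periodic regime: proof of Theorem \ref{D}}

Here $H'>0$, and by Lemma~\ref{lH} the function $H$ maps $\R$ onto $(0,\infty)$. Take $R$ large in Theorem~\ref{C}. The $T$-periodic solutions correspond to constant sequences, that is, to roots of $H(z)-E(z)=d_*$. The left-hand side is strictly increasing on $[-R,R]$ for large $\lambda$. So there is exactly one root, $z^\lambda=z^*+O(\e)$.

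1. The multipliers of $z^*$ are the roots of $\nu=\rho^N(1-\rho)$, where $\nu=H'(z^*)$. Their location is classical \cite{LM}; we recall the argument. For small $\nu>0$ all roots lie inside the unit circle. A root $\rho=e^{i\vartheta}$ with $0<\vartheta\leqslant\pi$ requires
\[
\nu=2\sin(\vartheta/2)\,e^{i((N+1/2)\vartheta-\pi/2)} .
\]
This first happens at $\nu=2\sin\frac\pi{4N+2}$. On the circle, $\operatorname{Re}(d\ln\nu/d\ln\rho)=N+\frac12>0$, so roots cross it only outwards as $\nu$ increases. It remains to apply item 3 of Theorem~\ref{C}.

2. Stability follows from $H'(z^*)\leqslant M<M_N\leqslant2\sin\frac\pi{4N+2}$. By item 2 of Theorem~\ref{C}, it suffices to show that every solution $z$ of \eqref{recE} in the ball equals $z^\lambda$.

Choose $k$ with $z_{k+1}\geqslant\sup_jz_j-\e$. Then $z_{k+1}-z_k\geqslant-\e$. Hence $H(z_{k-N})\leqslant d_*+C\e$, and so $z_{k-N}\leqslant z^*+C\e$. Each step adds at most $d_*+C\e$, which gives
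\[
\sup_jz_j\leqslant z^*+(N+1)d_*+C\e .
\]
Fix $M'\in(M,M_N)$ and put $x_k=z_k-z^\lambda$. For large $\lambda$,
\[
x_{k+1}=x_k-\nu_kx_{k-N}+e_k,\qquad c\leqslant\nu_k\leqslant M',\qquad|e_k|\leqslant C\e\|x\|,
\]
where the $\nu_k$ are difference quotients of $H$. If $N=0$, then $\|x\|\leqslant(\max\{1-c,M'-1\}+C\e)\|x\|$. If $N\geqslant1$, write
\[
x_{k+1}=(1-\nu_k)x_k+\nu_k(x_k-x_{k-N})+e_k,\qquad|x_k-x_{k-N}|\leqslant N(M'+C\e)\|x\|.
\]
This gives $\|x\|\leqslant(1-c(1-NM')+C\e)\|x\|$. In both cases $x=0$.

As $d_*\to0$, we have $z^*\to-\infty$ and $M\leqslant Ce^{z^*+(N+1)d_*}\to0$. As $d_*\to\infty$, we have $z^*\to\infty$. The difference quotients in $M$ are averages of the bounded function $H'$ over segments ending at $z^*$. Given $\delta>0$, we have $H'\leqslant b+\delta$ outside a fixed interval $[-A,A]$. A segment that meets this interval has length at least $z^*-A$. Hence $\limsup M\leqslant b$. \qed

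\subsection{The chaotic regime: proof of Theorem \ref{E}}

Put $z=d_*\zeta$ and $\zeta^+=\max\{\zeta,0\}$. By Lemma~\ref{lH}, as $d_*\to\infty$ the recurrence \eqref{rec} turns into
\begin{equation}\label{PL}
\zeta_{k+1}=\zeta_k+1-b\,\zeta_{k-N}^+ .
\end{equation}

\begin{lemma}\label{lPL}
Let $b>N+2$. There are an integer $m$, disjoint compact intervals $J_0,J_1$, a constant $A$, and solutions $\zeta^\omega$ of \eqref{PL}, $\omega\in\{0,1\}^\Z$, with the following properties. Each term $\zeta_k^\omega$ is continuous in $\omega$, and
\[
\zeta^\omega_{jm}\in J_{\omega_j},\qquad\zeta^\omega_{k+m}=\zeta_k^{\operatorname{shift}\omega},\qquad A^{-1}\leqslant|\zeta_k^\omega|\leqslant A .
\]
The operator
\[
(\mathcal L_\omega w)_k=w_{k+1}-w_k+b\,\mathbf 1_{\{\zeta^\omega_{k-N}>0\}}w_{k-N}
\]
is invertible on $\ell^\infty(\Z)$, with $\|\mathcal L_\omega^{-1}\|\leqslant A$.
\end{lemma}

\begin{proof}
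1. \emph{The return map.} Call an index $k$ an \emph{onset} if $0<\zeta_k\leqslant1$ and the $N$ preceding terms are nonpositive. If $0$ is an onset, all later terms depend only on $\theta=\zeta_0$. We compute the value $\Gamma(\theta)$ at the next onset.

For $N=0$ we have $\zeta_1=1-(b-1)\theta<1$. Nonpositive terms increase by $1$ at each step. So $\Gamma(\theta)\equiv(1-b)\theta\pmod1$.

For $N\geqslant1$ we have $\zeta_j=\theta+j$ for $0\leqslant j\leqslant N$, and then
\[
\zeta_{N+1}=N+1-(b-1)\theta,\qquad\zeta_{N+2}=N+2-b-(2b-1)\theta<0 .
\]
The $N$ terms $\zeta_{N+2},\dots,\zeta_{2N+1}$ are decreasing, and hence negative. Next,
\[
\zeta_{2N+2}=\zeta_{2N+1}+1-b\zeta_{N+1}^+=\theta+2N+2-b\sum_{j=0}^N(\theta+j)-b\big(N+1-(b-1)\theta\big)^+<1 .
\]
From this index on, the terms increase by $1$ until one of them lies in $(0,1]$, and that index is an onset. Thus $\Gamma(\theta)\equiv\zeta_{2N+2}\pmod1$. Its slopes are
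\[
1-b(N+1)\qquad\text{and}\qquad1+b(b-N-2).
\]

In all cases $|\Gamma'|\geqslant\gamma$ for some $\gamma>1$, because $b>N+2$. Let $\Sigma$ consist of $0$, $1$, and those $\theta$ for which some term before the next onset vanishes. This set is finite. On each component of $[0,1]\setminus\Sigma$, the map $\Gamma$ is affine with values in $(0,1)$. The time to the next onset and the signs of the terms are constant there.

2. \emph{The horseshoe.} Choose $l$ with $\gamma^l\geqslant10$. Only finitely many points meet $\Sigma$ within $l$ iterations of $\Gamma$. Divide $[0,1]$ into closed cells of equal length $\delta$, each containing at most one of these points. Every cell then has an open subinterval of length at least $\delta/2$ that is free of them. The map $\Gamma^l$ sends it affinely onto an interval of length at least $5\delta$, which contains two disjoint cells. Draw arrows from the original cell to these two.

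Choose a cell $J$ in a strongly connected component of this finite graph that no arrow leaves. The two arrows from $J$ can be completed to loops $\ell_0$ and $\ell_1$. Pull $J$ back along $\ell_0\ell_1$ and along $\ell_1\ell_0$. This gives disjoint compact intervals $J_0,J_1\subset J$, each mapped affinely onto $J$ by an expanding iterate of $\Gamma$. Both routes use the same arrows, so they take the same number $m$ of steps of \eqref{PL}.

For each $\omega$ there is a unique two-sided orbit of this two-branch map that visits $J_{\omega_j}$ at time $j$. It depends continuously on $\omega$. Filling in the intermediate terms gives $\zeta^\omega$. These terms do not vanish, and by compactness they are uniformly bounded and bounded away from zero.

3. \emph{The linear operator.} Consider the equation $\mathcal L_\omega w=e$, and let $k_i$ be the successive onsets. The indicator vanishes at the $N$ indices preceding each onset. So the terms $w_k$ with $k_i<k\leqslant k_{i+1}$ are linear functions of $w_{k_i}$ and $e$, with uniformly bounded coefficients. In particular,
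\[
w_{k_{i+1}}=\Gamma'(\zeta^\omega_{k_i})\,w_{k_i}+\tilde e_i,\qquad|\tilde e_i|\leqslant C\|e\|,
\]
where $\tilde e_i$ depends only on $e$. Since $|\Gamma'|\geqslant\gamma>1$, this scalar recurrence has a unique bounded solution. That solution is bounded by $C\|e\|/(\gamma-1)$. Enlarging $A$ completes the proof.
\end{proof}

We now continue these orbits to \eqref{recE}. Fix $r_0>0$ smaller than both $1/(2A)$ and $\frac13\operatorname{dist}(J_0,J_1)$. Suppose that for some $\bar z\in\R$ the function $\Delta(\zeta)=H(\bar z+d_*\zeta)/d_*-b\zeta^+$ satisfies
\begin{equation}\label{close}
|\Delta(\zeta)|\leqslant\frac{r_0}{4A},\qquad|\Delta'(\zeta)|\leqslant\frac1{4A}\qquad\text{for }\frac1{2A}\leqslant|\zeta|\leqslant2A .
\end{equation}
By Lemma~\ref{lH}, this holds with $\bar z=0$ for all large $d_*$. Fix such a $d_*$, take $R=|\bar z|+2Ad_*$ in Theorem~\ref{C}, and put $z=\bar z+d_*(\zeta^\omega+w)$ with $\|w\|\leqslant r_0$. The terms $\zeta_k^\omega+w_k$ have the same signs as $\zeta_k^\omega$. Hence \eqref{recE} is equivalent to
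\[
w=\mathcal L_\omega^{-1}\Big[d_*^{-1}E(z)-\big(\Delta(\zeta^\omega_{k-N}+w_{k-N})\big)_{k\in\Z}\Big].
\]
For large $\lambda$, uniformly in $\omega$, the right-hand side maps the ball $\|w\|\leqslant r_0$ into itself with Lipschitz constant at most $1/2$. Its fixed point gives a complete solution $v_\omega$. Let $U_i$ be the image of the closed $r_0$-neighbourhood of $J_i$ under $\zeta\mapsto e^{\bar z+d_*\zeta}$. These two intervals are disjoint, and $v_\omega(t_{jm})\in U_{\omega_j}$. The shift relation follows from uniqueness.

Let $\omega^i\to\omega$. The functions $\ln v_{\omega^i}$ are uniformly bounded and uniformly Lipschitz. Any locally uniform limit of them solves \eqref{eqY}, and its components $w$ and $r$ lie in the closed balls used above. By uniqueness, this limit is $\ln v_\omega$. This proves continuity.

Periodic sequences $\omega$ give infinitely many periodic solutions. The segments $v_\omega|_{[t_0-h,t_0]}$ form a compact set, invariant under the $m$th iterate of the period map. Each segment determines $(\omega_j)_{j\geqslant0}$ continuously. So this iterate has the full one-sided shift on two symbols as a factor, and the entropy bound follows. \qed

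\subsection{Rational nonlinearities: proof of Corollary \ref{F}}

For the functions \eqref{ex} we have $f_\beta'<0$ on $[0,\infty)$, and
\[
\Psi(u)=(\xi+\eta)\Big(\frac\alpha{\alpha+u}-\frac\xi{\xi+u}\Big),\qquad d_*=\frac{a(1+\alpha)^2}{\alpha^2}\ln\frac\alpha\xi .
\]
If $\xi=\alpha$, then $\Psi\equiv0$, and $\ka=0$ by \eqref{exact}. The assertions on fading now follow from Theorem~\ref{A}.

Up to a shift of $\tau$ and an additive constant, $V$ equals $aV_0$, where
\[
V_0(\tau)=\tau-\frac{1+\alpha}{\alpha^2}\ln(1+e^{\alpha\tau}).
\]
Hence, for a suitable $\bar z=\bar z(\xi)$, we have $H(\bar z+z)=\int\chi(z+aV_0(\tau))\,d\tau$. This function depends continuously on $a$. The proof of Lemma~\ref{lH} applies to it uniformly for $1\leqslant a\leqslant1+\alpha$.

As $\xi\uparrow\alpha$, we have $d_*\downarrow0$. Then $z^*-\bar z\to-\infty$ and $M\to0$, so Theorem~\ref{D} applies. As $\xi\to0$, we have $d_*\to\infty$ and $b\to b_0=(1+\alpha)(1+\beta)$. For small $\xi$, condition \eqref{close} therefore holds with $b_0$ in place of $b$. The proof of Theorem~\ref{E} then goes through with Lemma~\ref{lPL} applied to $b_0$. \qed

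\section{Conclusion}

Under condition \eqref{S}, the sign of $\ka$ decides the fate of every solution of \eqref{eqv}. The driven part $P$ is periodic exactly when the integral \eqref{exact} vanishes, which for the functions \eqref{ex} happens at $\xi=\alpha$. For $d_*>0$ the fading mode ends after a time of order $\lambda$. The exponentially high spikes do not persist. They are replaced by pulses of bounded height, governed by \eqref{rec}, which may be periodic or chaotic.

Condition \eqref{S} cannot simply be dropped. If $f'_\beta(0)>0$, then both $H$ and $H'$ are asymptotic to $-f_\beta'(0)e^z\int e^V$ as $z\to-\infty$. For small negative $d_*$, the equation $H(z)=d_*$ then has a simple root. For nonresonant $h$, Theorem~\ref{C} gives a periodic solution that does not fade.

Some questions remain open. Resonant delays $h\in T^*\mathbb N$ are covered only by Theorems~\ref{A} and~\ref{B}. When $d_*=0$ but $\Psi\not\equiv0$, we have not computed the sign of the exponentially small number $\ka$. Finally, we do not claim that the chaotic set of Theorem~\ref{E} is attracting.

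\end{document}
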